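\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ra}{\rightarrow}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
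\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\begin{abstract}
We study which Carnot groups carry quasiregular mappings with branching. Such mappings exist when a Euclidean plane or a Heisenberg group splits off as a factor of a central product. We prove the converse for a large class of groups, and reduce it in general to the regularity conjecture for rigid groups with irreducible first layer. We also show that quasiregular mappings are locally Lipschitz whenever the first layer is reducible.
\end{abstract}

\title{Branching of quasiregular mappings on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Quasiregular mappings on Carnot groups were introduced by Heinonen and Holopainen \cite{HH}, and Kleiner, M\"uller and Xie \cite{KMX3} used Pansu pullback to extend part of the analytic theory to groups of any step. What separates the local theory from that of quasiconformal homeomorphisms is branching, i.e.\ the failure of local injectivity. Winding mappings branch on $\R^n$, $n\geq 2$, and on the Heisenberg groups $\He_n$. On other groups the contact condition is usually overdetermined, and homeomorphisms show various kinds of rigidity \cite{Pansu,CC,LX,KMX1,KMX2}. The purpose of this paper is to determine when branching can occur.

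Definitions and background may be found in Section~\ref{sec_prelim}. Throughout, $G$ is a Carnot group with Lie algebra $\fg=\oplus_jV_j$, $\aut(\fg)$ is the group of graded automorphisms, and $\Om\subset G$ is a domain. Quasiregular mappings are understood to be open and discrete.

\begin{definition}
$G$ has a {\bf planar factor} if $V_1=W\oplus W'$, where
$$
\dim W=2\,,\qquad [W,W']=0\,,\qquad [W,[W,W]]=0\,.
$$
A nonabelian Carnot group $S$ is a {\bf block} of $G$ if its graded automorphisms act irreducibly on its first layer, and some subspace of $V_1$ generates a normal subgroup of $G$ isomorphic to $S\times\R^k$, $k\geq 0$.
\end{definition}

The Regularity Conjecture \cite{KMX1,KMX2} states that quasiconformal homeomorphisms between open subsets of a rigid Carnot group are smooth. We prove:

\begin{theorem}
\label{thm_main}
\mbox{}
\begin{enumerate}
\item If $G$ has a planar factor, then for every $k\geq 2$ there is a quasiregular mapping $G\ra G$ of degree $k$ which branches along a subgroup of codimension $2$.
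\item Suppose $G$ has no planar factor, and the Regularity Conjecture holds for the rigid blocks of $G$. Then every quasiregular mapping $\Om\ra G$ is a local homeomorphism.
\end{enumerate}
\end{theorem}

The examples in (1) are not confined to direct products. For instance, one may identify the center of $\He_1$ with a central line in a quaternionic Heisenberg group.

We have not been able to remove the hypothesis on rigid blocks, so in full generality the classification is conditional. The next theorem gives a class of groups for which it is unconditional. Let $\cA\subset\aut(\fg)$ be the group of all $A$ such that
\begin{equation}
\label{eqn_coupling}
[AX-X,Y]\,,\ [X,AY-Y]\ \in\ [U,U]\qquad\text{for all }X\in V_1,\ Y\in U\,,
\end{equation}
whenever $U\subset V_1$ is an $\aut(\fg)$-invariant subspace.

\begin{theorem}
\label{thm_unconditional}
Suppose $V_1$ has an $\cA$-invariant filtration such that $\cA$ acts conformally, for some inner product, on each successive quotient. Then $G$ carries a quasiregular mapping with branching if and only if it has a planar factor.
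\end{theorem}

This covers all groups for which $\aut(\fg)$ is triangularizable, as well as the jet groups $J^k(\R^n,\R^m)$ other than $\He_n$. In particular, there is no branching on these jet groups, which include the Engel group and the higher model filiform groups (Corollary~\ref{cor_jets}), even though their contact diffeomorphisms form infinite dimensional families.

The first step in the proofs is the following regularity result, which is also unconditional.

\begin{theorem}
\label{thm_lipschitz}
Suppose that $\aut(\fg)$ acts reducibly on $V_1$, or that $G$ is nonrigid and is not isomorphic to $\R^n$ or $\He_n$. Then every quasiregular mapping $f:\Om\ra G$ is locally Lipschitz, and its Jacobian is locally bounded away from zero.
\end{theorem}

Thus $f$ locally has bounded length distortion, in the analytic sense of \cite{MV}. For homeomorphisms this is the local part of a conjecture of Xie, which was proved for nonrigid groups in \cite{KMX2}. Global homeomorphisms of groups with reducible first layer were treated by Le Donne and Xie \cite{LX}.

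Theorem~\ref{thm_lipschitz} lets us blow up at a branch point, which gives a noninjective Lipschitz quotient mapping $F:G\ra G$. We then study the group $\Ga$ generated by the Pansu differentials of $F$. The main point is that $\Ga$ satisfies \eqref{eqn_coupling} for every $\Ga$-invariant subspace $U$. This forces the noninjectivity to come from a central subspace or from a block. The comparison of distant parts of nearby cosets, which we use for this, goes back to work on global quasiconformal mappings \cite{Xie,LX}. Nonrigid blocks are handled with the rigidity theorems of \cite{KMX1,KMX2}, which rest on the Pullback Theorem; see \cite{KMX4} for its formulation by spectral sequences.

\section{Preliminaries}
\label{sec_prelim}

\subsection{Carnot groups and Sobolev mappings}
Let $G$ have step $s$, homogeneous dimension $\nu$, dilations $\delta_r$ and Carnot--Carath\'eodory distance $d$. We identify $\fg$ with the left invariant vector fields, and let $\pi_1:G\ra V_1$ be the abelianization. Since $\delta_{1/R}(h^{-1}g^{-1}g'h)\ra e$ as $R=d(e,h)\ra\infty$, for fixed $g,g'\in G$ we have
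\begin{equation}
\label{eqn_sublinear}
d(gh,g'h)=o(d(e,h))\qquad\text{as }h\ra\infty\,.
\end{equation}
For a subspace $U\subset V_1$ we let $\fg_U$ be the subalgebra it generates, and $G_U:=\exp\fg_U$. This is a Carnot group, and by homogeneity its own distance is bilipschitz to the restriction of $d$.

For $P\in\fg$, a {\bf $P$-line} is a curve $t\mapsto g\exp(tP)$.

\begin{lemma}
\label{lem_polynomial}
Let $u$ be a locally Lipschitz function on $G$, and suppose $Pu=0$ in the sense of distributions for some $P\in\fg$. Then for every $X\in V_1$, the function $Xu$ is a polynomial on almost every $P$-line.
\end{lemma}
\begin{proof}
Since $Pu=0$, we have $P^sXu=(\ad_P^sX)u=0$.
\end{proof}

Let $f:\Om\ra G$ be a continuous $W^{1,p}_{\loc}$-mapping, $p>\nu$. We will use the following standard facts; see \cite{Pansu,Magnani,KMX1} and \cite[Section 2]{KMX2}.
\begin{itemize}
\item $f$ is Pansu differentiable almost everywhere, and for $X\in V_1$ we have $X(\pi_1\circ f)=D_Pf(X)$. We put $J_f:=\det D_Pf$.
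\item For Borel sets $A\subset\Om$, the area formula
$$
\int_A|J_f|=\int_G\#(A\cap f^{-1}(y))\,dy
$$
holds.
\item If $D_Pf(U)\subset U$ almost everywhere, then locally $f$ maps left cosets of $G_U$ into left cosets of $G_U$.
\end{itemize}
In the last situation, by Fubini's theorem, the restriction of $f$ to almost every coset is a $W^{1,p}_{\loc}$-mapping of $G_U$, whose Pansu differential is $D_Pf|_{\fg_U}$ almost everywhere.

\subsection{Quasiregular mappings and Lipschitz quotients}
A {\bf branched cover} is a continuous, open mapping $f:\Om\ra G$ with discrete fibers. Its {\bf branch set} $B_f$ is the set of points at which it is not locally injective. By the \v{C}ernavski\u{\i}--V\"ais\"al\"a theorem \cite{Vaisala}, $\Om\setminus B_f$ is dense and connected, the local degree has constant sign, and the multiplicity of $f$ is bounded on compact sets. Where $D_Pf$ exists and is invertible, the local degree is the sign of $J_f$.

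\begin{definition}
A branched cover $f:\Om\ra G$ is {\bf quasiregular} if $f\in W^{1,\nu}_{\loc}$ and, for some constant $C$,
\begin{equation}
\label{eqn_distortion}
0<\big\|D_Pf|_{V_1}\big\|^\nu\leq C|J_f|\qquad\text{almost everywhere.}
\end{equation}
\end{definition}

We allow both orientations. Openness, discreteness and positivity of $|J_f|$ are part of the definition; see \cite{HH,GNW} for results deriving them from weaker assumptions. By \cite{KMX3}, a quasiregular mapping belongs to $W^{1,p}_{\loc}$ for some $p>\nu$.

\begin{definition}
We let $\cF(G)$ be the set of mappings $F:G\ra G$ for which there are constants $L,M$ such that:
\begin{enumerate}
\item $F$ is $L$-Lipschitz.
\item $F$ is {\bf $L$-co-Lipschitz}: for all $x,y'\in G$ there is a point $y\in F^{-1}(y')$ with $d(x,y)\leq L\,d(F(x),y')$.
\item Every fiber of $F$ has at most $M$ points.
\end{enumerate}
\end{definition}

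Conditions (1) and (2) define Lipschitz quotient mappings \cite{BJLPS}. For fixed $L,M$, all three conditions pass to locally uniform limits. For (3), note that if a fiber of the limit had $M+1$ points, then by (2) so would the corresponding fibers of the approximating mappings. It follows that the Pansu differentials of $F\in\cF(G)$ lie in a compact subset of $\aut(\fg)$. Also, $F$ is a branched cover, and is locally bilipschitz outside $B_F$.

\subsection{Rigid and nonrigid groups}
The group $G$ is {\bf rigid} if its Lie algebra $\ft$ of smooth contact vector fields is finite dimensional. In this case every smooth contact vector field on a domain is the restriction of a unique element of $\ft$ \cite{Tanaka,OW}. A mapping is {\bf affine} if it is the composition of a left translation and a graded automorphism. We require the following results.

\begin{theorem}
\label{thm_known}
\mbox{}
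\begin{enumerate}
\item \cite{KMX2} Let $G$ be nonrigid, and not isomorphic to $\R^n$, $\He_n$ or a complex Heisenberg group $\He_n^\C$. Then there are a subspace $0\neq W\subsetneq V_1$, a finite set $\Sigma\subset\aut(\fg)$ and a constant $C$ with the following property. If $f:B(x,r)\ra G$ is in $W^{1,p}_{\loc}$, $p>\nu$, and $J_f$ is almost everywhere positive or almost everywhere negative, then for some $\Phi\in\Sigma$ we have $\Phi(D_Pf(W))=W$ almost everywhere on $B(x,r/C)$.
\item \cite{KMX1} If $G=\He_n^\C$, and $f:\Om\ra G$ is a $W^{1,p}_{\loc}$-mapping, $p>\nu$, with $J_f\neq 0$ almost everywhere, then $f$ is holomorphic or antiholomorphic.
\item \cite{CC} A quasiconformal homeomorphism between domains in a Carnot group is smooth if its Pansu differential acts conformally on $V_1$ almost everywhere.
\item \cite{CO} If $G$ is rigid, then every smooth quasiconformal diffeomorphism $G\ra G$ is affine.
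\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem_rigid}
Let $G$ be rigid, and let $f:\Om\ra G$ be a branched cover which is locally a smooth contact diffeomorphism outside $B_f$. Then $f$ is injective. If moreover $f\in\cF(G)$, then $f$ is affine.
\end{lemma}
\begin{proof}
Near a point of $\Om\setminus B_f$, pushforward by $f$ defines an automorphism of $\ft$. This automorphism is locally constant, and therefore constant, because $\Om\setminus B_f$ is connected. For $x\notin B_f$ it carries $\ft_x:=\{v\in\ft\mid v(x)=0\}$ onto $\ft_{f(x)}$. The subalgebra $\ft_x$ determines $x$, since it contains the generator of the dilations centered at $x$, which vanishes nowhere else. So $f$ is injective on the dense open set $\Om\setminus B_f$. Being open and continuous, it is injective on $\Om$.

An injective element of $\cF(G)$ is a bilipschitz homeomorphism, so the last assertion follows from Theorem~\ref{thm_known}(4).
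\end{proof}

\section{Proof of Theorem~\ref{thm_lipschitz}}

The proof uses the fact that the Jacobian transverse to an invariant coset foliation is constant along the leaves.

\begin{proposition}
\label{prop_lipschitz}
Let $f:\Om\ra G$ be quasiregular, and suppose that $D_Pf(U)=U$ almost everywhere, where $0\neq U\subsetneq V_1$. Then the function $\lambda:=\|D_Pf|_{V_1}\|$ is locally essentially bounded above and away from zero.
\end{proposition}

\begin{proof}
After left translations we may work near $e$, with $f(e)=e$. Let $T$ be a graded complement of $\fg_U$ in $\fg$. The mapping
$$
T\times G_U\ni(\tau,h)\longmapsto\exp(\tau)h\in G
$$
is unipotent triangular in exponential coordinates, so it is a diffeomorphism taking product measure to Haar measure. Choose a compact neighborhood $T_0\subset T$ of $0$ and a ball $D\subset G_U$ centered at $e$, so small that on $T_0\times D$ the mapping has the form
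$$
f(\tau,h)=(\bar f(\tau),f_\tau(h))\,,
$$
with bounded image and multiplicity at most some $M<\infty$.

Put $J':=|\det(D_Pf|_{\fg_U})|$. Let $T_1\subset T_0$ be a Borel set of full measure such that for $\tau\in T_1$, the mapping $f_\tau$ is in $W^{1,p}$, and its Jacobian has absolute value $J'(\tau,\cdot)>0$ almost everywhere. For each $\sigma\in T$, the sets $f_\tau(D)$ with $\tau\in T_1\cap\bar f^{-1}(\sigma)$ have positive measure, lie in a fixed bounded set, and overlap at most $M$ times. Hence $T_1\cap\bar f^{-1}(\sigma)$ is countable. Define a Borel measure on $T_1$ by
$$
\mu(A):=\int_T\#(A\cap\bar f^{-1}(\sigma))\,d\sigma\,.
$$
For Borel sets $A\subset T_1$ and $A'\subset D$, the area formulas for $f$ and $f_\tau$ give
\begin{align*}
\int_{A\times A'}|J_f|
&=\int_T\ \sum_{\tau\in A\cap\bar f^{-1}(\sigma)}\ \int_{G_U}\#(A'\cap f_\tau^{-1}(k))\,dk\,d\sigma\\
&=\int_A\Big(\int_{A'}J'(\tau,h)\,dh\Big)\,d\mu(\tau)\,.
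\end{align*}
Taking $A'=D$, for which the inner integral is positive and finite, we see that $\mu=\rho\,d\tau$ for some function $\rho$. Letting $A'$ vary, we get
\begin{equation}
\label{eqn_transverse}
|J_f(\tau,h)|=\rho(\tau)\,J'(\tau,h)\qquad\text{almost everywhere.}
\end{equation}

By \eqref{eqn_distortion}, the automorphisms $\delta_{1/\lambda}\circ D_Pf$ lie in a compact subset of $\aut(\fg)$. Therefore $|J_f|\asymp\lambda^\nu$ and $J'\asymp\lambda^{\nu'}$, where $\nu'<\nu$ is the homogeneous dimension of $G_U$. Now \eqref{eqn_transverse} gives
$$
\lambda(\tau,h)\asymp\lambda_0(\tau):=\rho(\tau)^{1/(\nu-\nu')}\,.
$$
For almost every $\tau$ we have
$$
\lambda_0(\tau)^{\nu'}|D|\leq C\int_DJ'(\tau,h)\,dh\leq CM|f_\tau(D)|\,,
$$
which bounds $\lambda_0$ from above. For almost every $\tau$ the horizontal derivative of $f_\tau$ is bounded by $C\lambda_0(\tau)$, so $\diam f_\tau(D)\leq C\lambda_0(\tau)$. The function $\tau\mapsto\diam f_\tau(D)$ is lower semicontinuous, and it is positive because $f$ is discrete. So it has a positive minimum on $T_0$, which bounds $\lambda_0$ from below.
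\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lipschitz}]
If $\aut(\fg)$ acts reducibly, then Proposition~\ref{prop_lipschitz} applies directly. If $G$ is as in Theorem~\ref{thm_known}(1), then it applies locally, after composing $f$ with an automorphism.

It remains to consider $G=\He_n^\C$. By Theorem~\ref{thm_known}(2) we may assume that $f$ is holomorphic, so $J_f$ is the squared modulus of a holomorphic function. Suppose it has a zero. Its zero set is then a complex hypersurface, on which the horizontal derivative of $f$ vanishes by \eqref{eqn_distortion}. The tangent spaces of the hypersurface meet the horizontal bundle nontrivially, with constant rank on some open part. Hence the hypersurface contains a nonconstant horizontal curve. On this curve $f$ is constant, which contradicts discreteness.
\end{proof}

\begin{corollary}
\label{cor_blowup}
If $G$ is as in Theorem~\ref{thm_lipschitz} and some quasiregular mapping $f:\Om\ra G$ has a branch point, then $\cF(G)$ contains a noninjective mapping.
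\end{corollary}

\begin{proof}
Choose a ball about a branch point $x_0$ on which $f$ is $L$-Lipschitz, $|J_f|\geq 1/L$, and the multiplicity is at most $M$.

We first check that $f$ is co-Lipschitz near $x_0$. For $x$ near $x_0$ and $r$ small, let $V$ be the component of $f^{-1}(B(f(x),r))$ containing $x$. If $V\not\subset B(x,2kr)$, then there are $k$ disjoint balls of radius $r$ with centers in $V\cap B(x,2kr)$. Their images lie in $B(f(x),(L+1)r)$, so the area formula gives $k\leq LM(L+1)^\nu$. Hence $V\subset B(x,Cr)$. Since $f$ is open and $V$ is relatively compact, $f(V)$ is open and closed in $B(f(x),r)$. Thus $B(f(x),r)\subset f(B(x,Cr))$.

Now choose $x_i\neq y_i$ tending to $x_0$ with $f(x_i)=f(y_i)$, and let $r_i:=d(x_i,y_i)$. A subsequence of the mappings
$$
g\longmapsto\delta_{1/r_i}\big(f(x_i)^{-1}f(x_i\,\delta_{r_i}g)\big)
$$
converges locally uniformly to an element of $\cF(G)$, which takes the value $e$ both at $e$ and at a point of the unit sphere.
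\end{proof}

\section{Global Lipschitz quotient mappings}
\label{sec_global}

In this section $F\in\cF(G)$. We write $B:=D_PF$ and $w:=\pi_1\circ F$.

\subsection{Invariant subspaces}
Let $U\subset V_1$ be a subspace with $B(U)=U$ almost everywhere. Let $\fn$ be the ideal generated by $U$, and $N:=\exp\fn$.

\begin{lemma}
\label{lem_descent}
$F$ maps cosets of $N$ into cosets of $N$.
\end{lemma}
\begin{proof}
Let $x:G\ra V_1/U$ be the reduction of $w$ modulo $U$, so $Yx=0$ for $Y\in U$. Suppose $Px=0$ and $X\in V_1$. By Lemma~\ref{lem_polynomial}, the bounded function $Xx$ is constant on almost every $P$-line, and hence $[P,X]x=0$. It follows that $x$ is constant on cosets of $N$.

Let $\hat F:G\ra G/N$ be the composition of $F$ with the projection. For $n\in N$, the Lipschitz mappings $\hat F$ and $g\mapsto\hat F(ng)$ have the same abelianization $x$. A horizontal curve is determined by its abelianization and its initial point, so $\hat F(ng)=\sigma(n)\hat F(g)$ for a homomorphism $\sigma:N\ra G/N$. For the same reason $\hat F$ is constant on $Y$-lines, $Y\in U$. Therefore $\sigma$ is trivial on the elements $g\exp(Y)g^{-1}$, and these generate $N$.
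\end{proof}

\begin{lemma}
\label{lem_sections}
Suppose $N=G_U$. Then the induced mapping $\bar F$ belongs to $\cF(G/N)$, and for every $g\in G$ the mapping $F_g(h):=F(g)^{-1}F(gh)$ belongs to $\cF(N)$.
\end{lemma}
\begin{proof}
With the quotient metric, $\bar F$ is $L$-Lipschitz and $L$-co-Lipschitz. Each $F_g$ is Lipschitz and has multiplicity at most $M$.

Suppose that $gN$ is at distance at least $r_0>0$ from the other points of its fiber under $\bar F$. If $x\in gN$, $y'\in F(g)N$ and $d(F(x),y')<r_0/L$, then the point $y\in F^{-1}(y')$ provided by the co-Lipschitz condition must lie in $gN$. Subdividing geodesics of the Carnot group $N$, we conclude that $F_g$ is co-Lipschitz, and in particular surjective.

Thus a discrete fiber of $\bar F$ has at most $M$ points. By the area formula almost every fiber is discrete. Since $\bar F$ is open, every fiber has at most $M$ points. The preceding paragraph now applies to all $g$.
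\end{proof}

\subsection{The group generated by the differentials}
After composing $F$ with an automorphism, we may assume that the identity lies in the essential range of $B$. Let $\Ga\subset\aut(\fg)$ be the group generated by this essential range.

\begin{proposition}
\label{prop_coupling}
If $U\subset V_1$ is $\Ga$-invariant, then every $A\in\Ga$ satisfies \eqref{eqn_coupling}. In particular $\Ga\subset\cA$.
\end{proposition}

\begin{proof}
Let $b:V_1\times V_1\ra V_2/[U,U]$ be induced by the bracket, so $b(U,U)=0$. It suffices to show that for $X\in V_1$ and $Y\in U$, the functions $b(X,BY)$ and $b(BX,Y)$ are almost everywhere constant. Indeed, by our normalization both constants are then equal to $b(X,Y)$, and the automorphisms which preserve $U$ and satisfy \eqref{eqn_coupling} form a group.

Choose a complement $U'$ of $U$ in $V_1$, and write $w=x+y$ with $x\in U'$ and $y\in U$. Let $z$ be the $V_2$-component of $\log F$, taken modulo $[U,U]$, and put
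$$
\zeta:=z-\tfrac12b(x,y)\,.
$$
The contact condition $Xz=\frac12b(w,Xw)$ becomes
\begin{equation}
\label{eqn_zeta}
X\zeta=\tfrac12b(x,Xx)-b(Xx,y)\,,\qquad X\in V_1\,.
\end{equation}
By Lemma~\ref{lem_descent}, $x$ is a function on $G/N$, and hence so is $Xx$. In particular $Y\zeta=0$ for $Y\in U$.

\medskip
\emph{Step 1. $b(X,BY)$ is constant.}
By Lemma~\ref{lem_polynomial} and \eqref{eqn_zeta}, the function $b(Xx,y)$ is a polynomial on almost every $Y$-line. On almost every such line the vectors $Xx$, $X\in V_1$, are constant, and they span $U'$ because $B$ is invertible. So for every $X\in V_1$ the Lipschitz function $b(X,w)$ is a polynomial, and therefore affine, on almost every $Y$-line. Its slope is $b(X,BY)$. By \eqref{eqn_sublinear} the slopes on any two such lines agree. Hence
\begin{equation}
\label{eqn_step1}
b(X,BY)=b(X,Y)\qquad\text{almost everywhere.}
\end{equation}

\medskip
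\emph{Step 2. $q:=b(BX,Y)=b(Xx,Y)$ is constant.}
Let $P:=[X,Y]\in\fn\cap V_2$. By \eqref{eqn_zeta} and \eqref{eqn_step1}, in the sense of distributions we have
$$
P\zeta=-YX\zeta=b(Xx,BY)=q\,.
$$
Since $q$ is constant on $P$-lines and $\zeta$ is continuous, $q$ has a continuous representative, and
\begin{equation}
\label{eqn_linear_growth}
\zeta(g\exp tP)=\zeta(g)+t\,q(g)\qquad\text{for all }g\in G,\ t\in\R\,.
\end{equation}

Fix $g\in G$ and $h=\exp X'$ with $X'\in V_1$, and let $t\ra\infty$. On the horizontal segment from $g\exp(tP)$ to $g\exp(tP)h$, the function $x$ is bounded independently of $t$, while $y=O(\sqrt t)$. Integrating \eqref{eqn_zeta} along the segment gives
\begin{equation}
\label{eqn_first_slope}
\zeta(g\exp(tP)h)=t\,q(g)+O(\sqrt t)\,.
\end{equation}
On the other hand, $g\exp(tP)h=gh\exp(tP')$, where $P':=\Ad(h^{-1})P$ lies in $\fn$ and differs from $P$ by terms of degree at least $3$. Since $\delta_{1/\sqrt t}\exp(tP')\ra\exp P$, the points $gh\exp(tP')$ and $gh\exp(tP)$ are at distance $o(\sqrt t)$. They lie in the same coset of $N$.

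For any two points $a,a'$ in one coset of $N$ we have $x(a)=x(a')$, and so
$$
\zeta(a')-\zeta(a)=z(a')-z(a)-\tfrac12b(w(a),w(a'))\,.
$$
The right hand side is the $V_2$-component of $\log(F(a)^{-1}F(a'))$ modulo $[U,U]$, so it is $O(d(a,a')^2)$. Together with \eqref{eqn_linear_growth}, this gives
$$
\zeta(g\exp(tP)h)=t\,q(gh)+o(t)\,.
$$
Comparing with \eqref{eqn_first_slope}, we get $q(gh)=q(g)$. Since $\exp V_1$ generates $G$, the function $q$ is constant.
\end{proof}

For a $\Ga$-invariant subspace $U$, let $[\Ga,U]$ be the span of the vectors $AY-Y$ with $A\in\Ga$ and $Y\in U$; this is again $\Ga$-invariant. The sequence
$$
V_1\supset[\Ga,V_1]\supset[\Ga,[\Ga,V_1]]\supset\ldots
$$
stabilizes at a subspace $K$. Thus $[\Ga,K]=K$, and $\Ga$ acts unipotently on $V_1/K$.

\begin{lemma}
\label{lem_unipotent}
Let $N$ be the normal subgroup generated by $\exp K$. Then $F(g)^{-1}F(g')\in N$ if and only if $g^{-1}g'\in N$.
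\end{lemma}

\begin{proof}
Consider the graded $\Ga$-invariant subalgebras $\fm\supset\fn$ such that the assertion holds with $H:=\exp\fm$ in place of $N$. One of them is $\fg$. Choose $\fm$ of least dimension, and suppose $\fm\neq\fn$.

The graded space $\fm/([\fm,\fm]+\fn)$ is nonzero; let $j$ be its top degree. Since $\Ga$ acts unipotently on $\fg/\fn$, there is a nonzero $\Ga$-invariant linear functional $\ell$ on this space which vanishes in degrees less than $j$. We regard $\ell$ as a homomorphism $H\ra\R$, and set
$$
c(g,h):=\ell(F(g)^{-1}F(gh))\,,\qquad g\in G,\ h\in H\,.
$$
Then $c(g,hh')=c(g,h)+c(gh,h')$ and $|c(g,h)|\leq C\,d(e,h)^j$.

We claim that $c(g,h)=\ell(h)$. The elements $h$ for which this holds for all $g$ form a closed subgroup, which contains $N$ by Lemma~\ref{lem_descent}. Since $\fm$ is generated by $\fn$ and its homogeneous elements $P$ of degree $i\leq j$, it suffices to consider $h=\exp tP$.

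If $i<j$, then $t\mapsto c(g,\exp tP)$ is H\"older with exponent $j/i>1$, so it vanishes, as does $\ell(P)$. If $i=j$, then this function is Lipschitz, and its derivative is $\ell(BP)=\ell(P)$ whenever $F$ is Pansu differentiable at $g\exp tP$ with differential in $\Ga$. This proves the claim on almost every $P$-line, and by continuity on all of them.

It follows that the assertion of the lemma holds for the subgroup $\ker\ell$. This contradicts the choice of $\fm$.
\end{proof}

\subsection{The source of noninjectivity}

\begin{proposition}
\label{prop_block}
Suppose $F$ is not injective and $G$ has no planar factor. Then there are $\Ga$-invariant subspaces $E\subset U\subset V_1$ such that:
\begin{enumerate}
\item $[E,U]=0$ and $[V_1,U]=[U,U]\neq 0$.
\item $\Ga$ acts irreducibly and nontrivially on $U/E$.
\end{enumerate}
In particular $G_U$ is normal, and $S:=G_U/\exp E$ is a block of $G$.
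\end{proposition}

\begin{proof}
By Proposition~\ref{prop_coupling},
$$
[V_1,K]=[V_1,[\Ga,K]]\subset[K,K]\,.
$$
Suppose first that $[K,K]=0$, so $K$ is central. As there is no planar factor, $\dim K\leq 1$. By Lemma~\ref{lem_unipotent}, the preimage of each coset of $\exp K$ is a single coset. If $K=0$, then $F$ is injective. If $\dim K=1$, then $F$ restricts on each coset to a continuous open mapping between lines, so again $F$ is injective. Hence $[K,K]\neq 0$.

Let $E_1:=\{Y\in K\mid[Y,K]=0\}$, and let $U_1\subset K$ be minimal among the $\Ga$-invariant subspaces strictly containing $E_1$. Then $\Ga$ acts irreducibly on $U_1/E_1$. By Proposition~\ref{prop_coupling},
\begin{equation}
\label{eqn_k_u}
0\neq[K,U_1]=[[\Ga,K],U_1]\subset[U_1,U_1]\,.
\end{equation}
If the action on $U_1/E_1$ were trivial, then so would be the action on $[U_1,U_1]$. For $A\in\Ga$, $X\in K$ and $Y\in U_1$ we would get
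$$
[X,Y]=A[X,Y]=[AX,AY]=[AX,Y]\,,
$$
so $[[\Ga,K],U_1]=0$, contrary to \eqref{eqn_k_u}.

Therefore $U:=[\Ga,U_1]$ satisfies $U+E_1=U_1$, and hence $[U,U]=[U_1,U_1]$. Proposition~\ref{prop_coupling} gives $[V_1,U]\subset[U_1,U_1]$. So (1) and (2) hold with $E:=E_1\cap U$. By (1), $\fg_U$ is an ideal, and it is the direct sum of the central subspace $E$ and the subalgebra generated by a complement of $E$ in $U$.
\end{proof}

\section{Proof of Theorems~\ref{thm_main} and \ref{thm_unconditional}}

\subsection{Existence of branching}
We extend the winding mapping of the Heisenberg group \cite{HH}. Let $V_1=W\oplus W'$ be as in the definition of a planar factor. By the Jacobi identity $[W,W]$ is central, and $W$ commutes with the subalgebra $\fg':=W'\oplus V_2\oplus\ldots\oplus V_s$. Every element of $G$ is uniquely of the form $\exp(v)h$ with $v\in W$ and $h\in\exp\fg'$.

Using polar coordinates on $W$, let $\phi(r,\theta):=(r/\sqrt k,k\theta)$, and define
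$$
F(\exp(v)h):=\exp(\phi(v))h\,.
$$
This is a branched cover of degree $k$ with branch set $\exp\fg'$. In the left invariant frame, the velocity of a curve $\exp(v(t))h(t)$ is
$$
\dot v-\tfrac12[v,\dot v]+h^{-1}\dot h\,.
$$
Since $\phi$ preserves the form $r^2d\theta$, the last two terms are unchanged when the curve is composed with $F$. So $F$ preserves horizontal curves and is Lipschitz. Outside the branch set, $D_PF$ is $D\phi$ on $W$ and the identity on $\fg'$, so $J_F=1$. Hence $F$ is quasiregular. This proves Theorem~\ref{thm_main}(1), and one implication of Theorem~\ref{thm_unconditional}.

\subsection{Absence of branching}
Assume that $G$ has no planar factor and satisfies the hypothesis of Theorem~\ref{thm_main}(2) or of Theorem~\ref{thm_unconditional}. Suppose that a quasiregular mapping $f:\Om\ra G$ has a branch point. Open mappings of intervals are injective, so $G\neq\R$. The groups $\R^n$, $n\geq 2$, and $\He_n$ have planar factors, so they are excluded as well.

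Suppose $G$ is rigid and $\aut(\fg)$ acts irreducibly on $V_1$. Then $G$ is a block of itself, and $\cA=\aut(\fg)$. Outside $B_f$, the mapping $f$ and its local inverses are quasiconformal. They are smooth, by the Regularity Conjecture for $G$ or by Theorem~\ref{thm_known}(3), respectively. This contradicts Lemma~\ref{lem_rigid}.

In all remaining cases Corollary~\ref{cor_blowup} provides a noninjective $F\in\cF(G)$. We normalize $F$ as in Section~\ref{sec_global}, and take $E$, $U$ and $S$ from Proposition~\ref{prop_block}. Applying Lemma~\ref{lem_sections} twice, for almost every $g\in G$ we obtain a mapping
$$
F'_g\in\cF(S)
$$
induced by $h\mapsto F(g)^{-1}F(gh)$, whose Pansu differential is induced by $B(gh)$. Its abelianization is
$$
w_g(h)=w(gh)-w(g)\mod E\,,
$$
so by \eqref{eqn_sublinear}
\begin{equation}
\label{eqn_same_asymptotics}
|w_g(h)-w_{g'}(h)|=o(d(e,h))\qquad\text{as }h\ra\infty\text{ in }S\,.
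\end{equation}

We note that
\begin{equation}
\label{eqn_not_linear}
w_g\text{ cannot be a homomorphism for almost every }g\,.
\end{equation}
Otherwise these homomorphisms would coincide, by \eqref{eqn_same_asymptotics}. The action of $B$ on $U/E$ would then be almost everywhere constant, hence trivial by our normalization, contradicting Proposition~\ref{prop_block}(2).

Since $S$ is nonabelian, there are four cases.

\medskip
\emph{Case 1. $S$ is rigid.}
Outside its branch set, $F'_g$ is locally bilipschitz. Under the hypothesis of Theorem~\ref{thm_main}(2), it is therefore locally a smooth diffeomorphism there.

Under the hypothesis of Theorem~\ref{thm_unconditional} we use that $\Ga\subset\cA$. By the Jordan--H\"older theorem, the irreducible $\Ga$-module $U/E$ is a subquotient of one on which $\Ga$ acts conformally. So $\Ga$ acts conformally on $U/E$, and Theorem~\ref{thm_known}(3) gives the same smoothness.

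In both cases $F'_g$ is affine by Lemma~\ref{lem_rigid}, which contradicts \eqref{eqn_not_linear}.

\medskip
\emph{Case 2. $S=\He_n^\C$.}
By Theorem~\ref{thm_known}(2), $w_g$ is holomorphic or antiholomorphic. So are its horizontal derivatives. They are bounded, and hence constant by Liouville's theorem. This contradicts \eqref{eqn_not_linear}.

\medskip
\emph{Case 3. $S$ is nonrigid, and is neither $\He_n$ nor $\He_n^\C$.}
The Jacobian of the branched cover $F'_g$ has constant sign. We apply Theorem~\ref{thm_known}(1) on balls whose radii tend to infinity. Since $\Sigma$ is finite, there is a subspace $W_g\subset U/E$ such that $D_PF'_g(W)=W_g$ almost everywhere. Here $0\neq W\subsetneq U/E$ depends only on $S$.

Let $F_\infty\in\cF(S)$ be a subsequential limit of $\delta_{1/R}\circ F'_g\circ\delta_R$ as $R\ra\infty$. By \eqref{eqn_same_asymptotics}, its abelianization is also the limit of the corresponding rescalings of $w_{g'}$. So its increments along $Y$-lines, $Y\in W$, lie in $W_g\cap W_{g'}$. Since $D_PF_\infty$ is invertible, $W_g=W_{g'}$.

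Thus $B(W)$ is almost everywhere constant, and by our normalization it equals $W$. This contradicts the irreducibility of $U/E$.

\medskip
\emph{Case 4. $S=\He_n$.}
Then $[U,U]=\R Z$ is a line, and $[U,Z]=0$. Choose a plane $W\subset U$ with $[W,W]=\R Z$. Since $[V_1,W]\subset\R Z$, the bracket defines a linear mapping $V_1\ra\operatorname{Hom}(W,\R Z)$ which restricts to an isomorphism on $W$. Its kernel $W'$ is a complement of $W$ with $[W,W']=0$. So $G$ has a planar factor, contrary to assumption.

\medskip
This completes the proof of both theorems.\qed

\begin{corollary}
\label{cor_jets}
Let $k,m,n\geq 1$ and $(k,m)\neq(1,1)$. Then every quasiregular mapping of a domain in the jet group $J^k(\R^n,\R^m)$ is locally bilipschitz.
\end{corollary}

\begin{proof}
Let $P_j$ be the space of homogeneous polynomials $\R^n\ra\R^m$ of degree $j$. The layers are $V_1=\R^n\oplus P_k$ and $V_j=P_{k+1-j}$ for $j\geq 2$. The only nonzero brackets are $[X,p]=\partial_Xp$ with $X\in\R^n$.

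If $X\in V_1\setminus P_k$, then $\ad_X$ has rank at least $2$. On the other hand, $P_k$ is spanned by the polynomials $\xi^k\otimes v$, with $\xi\in(\R^n)^*$ and $v\in\R^m$, for which the rank is $1$. So $P_k$ is $\aut(\fg)$-invariant. The elements of a planar factor $W$ have rank at most $1$, so $W$ would lie in $P_k$ and be central, which is impossible.

Finally, $[P_k,P_k]=0$, and the bracket $(V_1/P_k)\times P_k\ra V_2$ has trivial left and right kernels. Hence $\cA$ acts trivially on $P_k$ and on $V_1/P_k$. By Theorem~\ref{thm_unconditional} there is no branching. A quasiregular mapping is locally Lipschitz by Theorem~\ref{thm_lipschitz}, and locally co-Lipschitz by the proof of Corollary~\ref{cor_blowup}, so it is locally bilipschitz.
\end{proof}

\end{document}
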